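# Cocommutative coactions and group gradings on skew polynomial rings in any number of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the maximal cocommutative Hopf algebras coacting inner-faithfully on the skew polynomial ring $A_q(n)$, for every $n$ and every $q$. This was known for $n=2$, and for $n=3$ with $q\ne\pm1$. The classification extends to multiparameter rings satisfying an explicit nondegeneracy condition. We also determine all group gradings of all multiparameter skew polynomial rings.

## 1. Introduction

Let $\Bbbk$ be algebraically closed of characteristic zero. For a matrix $\mathbf q=(q_{ij})$ with $q_{ii}=q_{ij}q_{ji}=1$, put
$$A=A_{\mathbf q}=\Bbbk\langle x_1,\dots,x_n\rangle/(x_jx_i-q_{ij}x_ix_j),\qquad V=\operatorname{span}(x_1,\dots,x_n).$$
Write $A_q(n)$ when $q_{ij}=q$ for all $i<j$.

A *coaction* is a right comodule algebra structure on $A$ for which $V$ is a subcomodule. A *grading* by a group $G$ is a coaction of $\Bbbk G$. It is *faithful* if its support generates $G$. Inner-faithful coactions correspond to Hopf quotients of Manin's universal Hopf algebra $\underline{\rm aut}(A)$ [Ma].

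### Previous results

Crawford [C1] showed that $A_q(2)$ has a faithful nonabelian grading only if $q=-1$, and that the group is then a quotient of $\Gamma=\langle f,g\mid f^2=g^2\rangle$.

Buzaglo and Rogalski [BR1] found the maximal cocommutative quotients of $\underline{\rm aut}(A_q(n))$ for $n=2$, and for $n=3$ with $q\neq\pm1$. In [BR2] they classified the nonabelian gradings of three-dimensional Artin–Schelter regular algebras, including $A_{\mathbf q}$ for $n=3$.

In higher dimensions, Crawford [C2] constructs graded regular algebras from solutions of the Yang–Baxter equation. I know of no earlier classification for $n\geq4$, nor of one for cocommutative coactions on $A_{\pm1}(3)$.

### New results

An *arc* is an ordered pair $e=(i,k)$ of distinct indices, and a *matching* is a set of disjoint arcs, possibly empty. Two arcs *cross* if exactly one endpoint of one lies between the endpoints of the other. Put
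$$\chi_e(j)=q_{ij}/q_{kj}.$$
For $A_q(n)$ and $i<k$, this equals $q$ if $j\in\{i,k\}$, equals $q^2$ if $i<j<k$, and equals $1$ otherwise. Reversing $e$ inverts $\chi_e$.

**Theorem A.** *Let $n\ge1$ and $q\in\Bbbk^\times$. Every cocommutative quotient of $\underline{\rm aut}(A_q(n))$ is a quotient of a maximal one. Up to rescaling the variables, the maximal ones are exactly the following.*

1. *For $q\ne\pm1$, there is one for each noncrossing matching $M$. It is generated by commuting group-likes $g_1^{\pm1},\dots,g_n^{\pm1}$ and commuting primitives $z_e$ $(e\in M)$, subject to*
$$g_i=g_k,\qquad z_eg_j=\chi_e(j)\,g_jz_e\qquad(e=(i,k)\in M,\ 1\le j\le n).$$

2. *For $q=-1$, they are the tensor products $\bigotimes_I C_I$ over the blocks $I$ of a partition of $\{1,\dots,n\}$. If $|I|=2$, then $C_I$ is either $\Bbbk\Gamma$ or $\Bbbk\langle g^{\pm1},z\rangle/(zg+gz)$, with $g$ group-like and $z$ primitive. If $|I|\neq2$, then $C_I=\Bbbk[\mathbb Z\times\widehat L]$, where $L$ is a transitive abelian permutation group on $I$ and $\widehat L$ is its character group.*

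3. *For $q=1$, there is one for each maximal commutative subalgebra $B\subseteq\operatorname{End}V$. It is $\Bbbk\mathbb Z^r\otimes U(\mathfrak l_B)$, where $r=\dim B/\operatorname{rad}B$ and $\mathfrak l_B$ is the quadratic Lie algebra presented in (7.1).*

The coactions are given in (1.1) and (7.2).

For general $\mathbf q$, define an involution $c$ of $V\otimes V$ by
$$c(x_j\otimes x_i)=q_{ij}\,x_i\otimes x_j.$$
The relation space of $A$ is $R=\operatorname{im}(1-c)=\ker(1+c)$. Write $V(I)=\operatorname{span}(x_i:i\in I)$.

Call an abelian subgroup $K\le S_n$ *admissible* if, for each $\sigma\in K$, the ratio $q_{\sigma i,\sigma j}/q_{ij}$ depends only on the $K$-orbits of $i$ and $j$. On an orbit $I$, the group $K$ induces a regular permutation group $K_I$. Hence $V(I)$ has a basis of $K$-eigenvectors, unique up to scalars. The union of these bases is the *Fourier basis* of $V$.

Let $G_K$ be the group with one generator $g_v$ for each Fourier vector $v$, and relations
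$$g_vg_w=g_{v'}g_{w'}\quad\text{whenever $v'\otimes w'$ occurs in $c(v\otimes w)$.}$$

**Theorem B.** *Let $\mathbf q$ be arbitrary.*

1. *For admissible $K$, the $g_v$ are distinct, and $\deg v=g_v$ defines a $G_K$-grading of $A_{\mathbf q}$.*
2. *Up to a graded automorphism of $A_{\mathbf q}$, every grading by a group $G$ is induced from one of these by a homomorphism $G_K\to G$.*
3. *Every group that grades $A_{\mathbf q}$ faithfully is metabelian. It is abelian if the $q_{ij}$ generate a torsion-free subgroup of $\Bbbk^\times$.*

Now let $K$ be admissible and let $M$ be a matching of points fixed by $K$. The *blocks* of $(K,M)$ are the endpoint sets of the arcs, together with the remaining $K$-orbits. Call $(K,M)$ a *pattern* if every $\chi_e$, $e\in M$, is constant on every block.

For a fixed point $i$ write $g_i=g_{x_i}$. Let $G_{K,M}$ be the quotient of $G_K$ by the relations $g_i=g_k$, $(i,k)\in M$. This group maps onto the free abelian group on the blocks. So for a pattern, each $\chi_e$ defines a character of $G_{K,M}$.

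Form the Hopf algebra
$$C_{K,M}=\Bbbk[z_e:e\in M]\,\#\,\Bbbk G_{K,M},\qquad z_eg=\chi_e(g)\,gz_e,$$
with the $z_e$ primitive. Define
$$\rho(x_k)=x_k\otimes g_k+x_i\otimes g_iz_e\quad(e=(i,k)\in M),\tag{1.1}$$
and $\rho(v)=v\otimes g_v$ for all other Fourier vectors.

**Theorem C.** *Suppose that*
$$q_{ij}\ne1\ \text{ for } i\neq j,\qquad q_{ij}q_{jk}\neq q_{ik}\ \text{ for distinct }i,j,k.\tag{T}$$
*Then, up to rescaling the variables, the maximal cocommutative quotients of $\underline{\rm aut}(A_{\mathbf q})$ are exactly the $C_{K,M}$ for patterns $(K,M)$, with the coactions (1.1). Every cocommutative quotient is a quotient of one of them.*

Condition (T) holds for $A_q(n)$ whenever $q\neq1$. For noncommutative $A_{\mathbf q}$ violating (T), we classify only the gradings.

The main step is to show that every grading preserves the operator $c$, and not only the subspace $R$. For this we adapt the convexity method of Kempf and Ness [KN].

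## 2. Coefficient matrices

For a coaction of a Hopf algebra $H$, write $\rho(x_k)=\sum_i x_i\otimes u_{ik}$. The matrix $X=(u_{ik})\in\operatorname{End}V\otimes H$ is invertible, and $\Delta u_{ik}=\sum_ju_{ij}\otimes u_{jk}$. For $f\in H^*$ put $X(f)=(f(u_{ik}))$.

Following [AGV], the *cosupport* of the coaction is the unital algebra $\{X(f):f\in H^*\}$. It is the smallest subspace $B$ with $X\in B\otimes H$. It is commutative if $H$ is cocommutative.

For a unital subalgebra $B\subseteq\operatorname{End}V$, there is a universal coacting Hopf algebra $\mathcal H(B)$ with cosupport contained in $B$ [AGV]. It is the quotient of $\underline{\rm aut}(A)$ by the Hopf ideal generated by the coideal $\{(\lambda\otimes\mathrm{id})X:\lambda\in B^\perp\}$. It is generated by a quotient of the coalgebra $B^*$ and its images under powers of the antipode. Hence it is cocommutative if $B$ is commutative.

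**Lemma 1.** *Let $\mathcal F$ be a set of maximal commutative subalgebras of $\operatorname{End}V$, each the cosupport of a coaction. Suppose that the cosupport of every cocommutative coaction lies in a member of $\mathcal F$. Then the $\mathcal H(B)$, $B\in\mathcal F$, are exactly the maximal cocommutative quotients of $\underline{\rm aut}(A)$, and every cocommutative quotient is a quotient of one of them.*

*Proof.* The last assertion is the universal property. For $B\in\mathcal F$, the cosupport of $\mathcal H(B)$ is exactly $B$. Cosupports shrink under passage to quotients, and no member of $\mathcal F$ contains another. So none of these quotients factors through another. ∎

The coaction on $V\otimes V$ has matrix $Y=X_1X_2$, with entries $u_{ik}u_{jl}$. The coefficient of $x_i\otimes x_j$ in $(cY-Yc)(x_l\otimes x_k)$ is
$$\Omega_{ik,jl}=q_{ij}\,u_{jl}u_{ik}-q_{kl}\,u_{ik}u_{jl}.$$
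Thus $c$ is a comodule map exactly when all $\Omega_{ik,jl}$ vanish. Note that $\Omega_{jl,ik}$ is a nonzero multiple of $\Omega_{ik,jl}$.

A comodule structure on $V$ extends to a coaction on $A$ exactly when $(1+c)Y(1-c)=0$. This is the same as $(1+c)(cY-Yc)=0$, which gives Manin's relations
$$\Omega_{ik,jl}=-q_{ij}\,\Omega_{jk,il}.\tag{2.1}$$
In particular, every coaction satisfies
$$u_{il}u_{ik}=q_{kl}\,u_{ik}u_{il},\tag{2.2}$$
$$\Omega_{ik,jl}=0\quad\text{if }u_{il}=0\text{ or }u_{jk}=0.\tag{2.3}$$

Let $\xi_1,\dots,\xi_n$ be the dual basis of $V^*$, viewed as row vectors, and let $E_{ik}$ be the matrix units. Put $d_i=\operatorname{diag}(q_{i1},\dots,q_{in})$, and let $\mathcal D$ be the algebra generated by the $d_i$.

The scalar $q_{ij}$ depends only on the joint $\mathcal D$-eigenspaces containing $x_i$ and $x_j$. So if $\varphi\in GL(V)$ commutes with $\mathcal D$, then $\varphi\otimes\varphi$ commutes with $c$, and $\varphi$ defines an automorphism of $A$.

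## 3. Every grading preserves $c$

A linear map between $G$-graded spaces is *homogeneous* if it preserves degrees.

**Proposition 2.** *For any grading of $A_{\mathbf q}$, the map $c$ is homogeneous. Moreover, the algebra $\mathcal E$ generated by $\mathcal D$ and the cosupport is semisimple.*

*Proof.* Write $V=\bigoplus_gV_g$. The cosupport is spanned by the projections $p_g$ onto the $V_g$. The hypothesis says that $R$ is a graded subspace of $V\otimes V$.

The $q_{ij}$ and the entries of the $p_g$ lie in a finitely generated field, which embeds in $\mathbb C$. The hypothesis and both conclusions are unaffected by field extension in characteristic zero. So assume $\Bbbk=\mathbb C$.

**Step 1: we may assume the $V_g$ are orthogonal for the standard Hermitian product $h_1$.**

The Hermitian inner products on $V$ form the complete Riemannian manifold $GL_n(\mathbb C)/U(n)$. Its tangent space at $h$ consists of the $h$-self-adjoint operators, with metric $\operatorname{tr}(ST)$. Its geodesics are the curves $t\mapsto h(e^{tS}\cdot,\cdot)$.

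The inner products making the $V_g$ orthogonal form a closed submanifold, whose tangent vectors are the homogeneous self-adjoint operators. Let $h_0$ be a point of this submanifold nearest to $h_1$. Let $h_t=h_0(e^{tS}\cdot,\cdot)$ be a minimizing geodesic from $h_0$ to $h_1$; this is Mostow's decomposition [Mos]. The geodesic is perpendicular to the submanifold, so
$$\operatorname{tr}(ST)=0\quad\text{for every homogeneous }T\in\operatorname{End}V.\tag{3.1}$$

Put $\widetilde S=S\otimes1+1\otimes S$. Let $\Pi_t$ be the projection onto $R$ that is orthogonal for $h_t\otimes h_t$. Let $\mu_t\in\operatorname{End}V$ be the sum of the two partial traces of $\Pi_t$.

Choose $0\neq w\in\bigwedge^{\dim R}R$. Decompose it as $w=\sum w_\lambda$ into eigenvectors for the derivation action of $\widetilde S$ on $\bigwedge^{\dim R}(V\otimes V)$. The function
$$f(t)=\log\|w\|_t^2=\log\sum_\lambda e^{\lambda t}\|w_\lambda\|_0^2$$
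has derivative $f'(t)=\operatorname{tr}(\widetilde S\Pi_t)=\operatorname{tr}(S\mu_t)$.

The projection $\Pi_0$ is homogeneous. By cancellation in $G$, its partial traces are homogeneous, and hence so is $\mu_0$.

For $h_1$, the vectors $x_j\otimes x_i-q_{ij}x_i\otimes x_j$ with $i<j$ form an orthogonal basis of $R$. The two partial traces of the projection onto such a vector add up to $E_{ii}+E_{jj}$. Hence $\mu_1=(n-1)\,\mathrm{id}$, which is also homogeneous.

By (3.1), $f'(0)=f'(1)=0$. But $f$ is strictly convex unless only one $w_\lambda$ is nonzero. So $w$ is an eigenvector, which means $\widetilde SR\subseteq R$.

The space of operators $T$ with $\widetilde TR\subseteq R$ is stable under conjugation by invertible diagonal matrices. It therefore contains $E_{ik}$ whenever $i\ne k$ and $S_{ik}\neq0$. Applying $\widetilde E_{ik}$ to $x_j\otimes x_k-q_{kj}x_k\otimes x_j$ gives $q_{kj}=q_{ij}$ for $j\neq k$. The case $j=i$ gives $q_{ki}=1$, so the equality also holds for $j=k$.

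Thus $S$ commutes with $\mathcal D$. The automorphism $e^{-S/2}$ therefore preserves $c$ and $\mathcal D$, and it carries the $V_g$ to $h_1$-orthogonal subspaces. This completes Step 1.

Now $\mathcal E$ is closed under adjoints, so it is semisimple.

**Step 2: recovering $c$.**

The map $F=1-2\Pi_1$ is homogeneous. Put
$$a_{ij}=\frac{|q_{ij}|^2-1}{|q_{ij}|^2+1},\qquad b_{ij}=(1-a_{ij})\,q_{ij}.$$
The matrix $a$ is real and antisymmetric, and $|b_{ij}|^2=1-a_{ij}^2>0$. Direct calculation gives $F=\alpha+\beta$, where
$$\alpha(x_j\otimes x_i)=a_{ij}\,x_j\otimes x_i,\qquad\beta(x_j\otimes x_i)=b_{ij}\,x_i\otimes x_j.$$
Since $c=\beta(1-\alpha)^{-1}$, it suffices to show that $\beta$ is homogeneous.

For $T\in\operatorname{End}(V\otimes V)$, define $T^\flat\colon V^*\otimes V\to V\otimes V^*=\operatorname{End}V$ by
$$T^\flat(\xi\otimes v)(v')=(\xi\otimes\mathrm{id})\,T(v\otimes v').$$
Give $V_g^*$ degree $g^{-1}$. In a group, $g_1g_2=g_3g_4$ is equivalent to $g_1^{-1}g_3=g_2g_4^{-1}$. So $T$ is homogeneous if and only if $T^\flat$ is. We have
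$$F^\flat(\xi_i\otimes x_k)=b_{ik}\,x_k\otimes\xi_i\quad(i\ne k),\qquad F^\flat(\xi_k\otimes x_k)=\sum_l(\delta_{lk}+a_{lk})\,x_l\otimes\xi_l.$$

The operator $(F^\flat)^*F^\flat$ is homogeneous, because distinct homogeneous components are orthogonal. On the span of the $\xi_k\otimes x_k$ it equals $1+a^{\mathsf T}a$, whose eigenvalues are at least $1$. For $i\neq k$ it multiplies $\xi_i\otimes x_k$ by $1-a_{ik}^2$.

Its spectral projection $Q$ for the eigenvalues below $1$ is therefore the orthogonal projection onto the span of the $\xi_i\otimes x_k$ with $a_{ik}\ne0$. This projection is homogeneous.

Now $F^\flat Q=\beta_1^\flat$, where $\beta_1$ agrees with $\beta$ on $x_j\otimes x_i$ if $a_{ij}\ne0$, and vanishes on it otherwise. So $\beta_1$ is homogeneous, and so is the orthogonal projection $Q'$ onto $\ker\beta_1$. Finally, $\beta=\beta_1+FQ'$ is homogeneous. ∎

## 4. Proof of Theorem B

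**Proposition 3.** *Let $B$ be the cosupport of a grading of $A_{\mathbf q}$. After applying an automorphism commuting with $\mathcal D$, there is an admissible $K$ such that, for every orbit $I$, the algebra $B$ preserves $V(I)$ and $B|_{V(I)}=\operatorname{span}K_I$.*

*Proof.* We may assume the grading is faithful. By Proposition 2, all $\Omega_{ik,jl}$ vanish. In matrix form,
$$d_iX\,u_{ik}=u_{ik}\,Xd_k.\tag{4.1}$$
This also gives $u_{ik}d_k^{-1}X^{-1}=X^{-1}d_i^{-1}u_{ik}$. The entries of $X$ and $X^{-1}$ generate $\Bbbk G$, so every $u_{ik}$ is a normal element of $\Bbbk G$.

For a prime ideal $P$ of $\Bbbk G$, let $B_P=\{X(f):f(P)=0\}$. This is the smallest subspace such that the image of $X$ lies in $B_P\otimes(\Bbbk G/P)$. Group algebras in characteristic zero are semiprime [P, §4.2]. So the primes intersect in zero, and $B=\sum_PB_P$.

If $u_{ik}\notin P$, then $u_{ik}$ is not a zero divisor modulo $P$, since it is normal. Hence (4.1) gives
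$$d_iB_P=B_Pd_k\qquad(u_{ik}\notin P).\tag{4.2}$$
Since $X$ is invertible, each row and each column has an entry outside $P$. Summing over $P$, we get $\mathcal DB=B\mathcal D$. Therefore $\mathcal E=\mathcal DB$.

*The orbits.* By Proposition 2, $V$ is a direct sum of simple $\mathcal E$-modules. Each has a basis of $\mathcal D$-eigenvectors. After an automorphism commuting with $\mathcal D$, the summands are coordinate subspaces $V(I)$.

Let $\mathcal D_I$ and $B_I$ be the restrictions to $V(I)$. By Burnside's theorem, $\mathcal D_IB_I=\operatorname{End}V(I)$. Both factors are diagonalizable algebras, of dimension at most $|I|$, so both have dimension exactly $|I|$. This has two consequences.

- (a) Distinct indices in $I$ are separated by the eigenvalues of some $d_k$.
- (b) For $i\in I$ we have $\xi_iB=\xi_i\mathcal DB=V(I)^*$. Since $B$ is commutative, an element of $B_I$ with a zero row is therefore zero.

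*Monomial matrices.* By (4.2), $B_P$ is spanned by joint eigenvectors of the commuting diagonalizable operators $b\mapsto d_ibd_k^{-1}$, for $u_{ik}\notin P$. Call these *$P$-eigenvectors*. For a $P$-eigenvector $b$ and any $u_{ik}\notin P$,
$$q_{ij}/q_{kl}\ \text{ has the same value for all $(j,l)$ with }b_{jl}\neq0.\tag{4.3}$$

Suppose $b_{jl}$ and $b_{jl'}$ are nonzero. Then $l,l'$ lie in the same $I$, and $q_{kl}=q_{kl'}$ for every $k$. So $l=l'$ by (a). The same argument applies to two entries in one column. By (b), the restriction $b|_{V(I)}$ is thus zero or an invertible monomial matrix.

Hence the invertible monomial matrices in $B_I$ form an abelian group spanning $B_I$. By (b), this group is transitive on the coordinate lines, and only scalars fix a line. Since $\Bbbk^\times$ is divisible, the group splits as $\Bbbk^\times\times K_I$. After rescaling the variables, $K_I$ is a regular group of permutation matrices.

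*Admissibility.* Let $K$ be the group of those $\sigma\in\prod_IK_I$ for which $q_{\sigma k,\sigma l}/q_{kl}$ is constant on each product $I\times I'$. It remains to show that $K$ surjects onto each $K_I$.

Let $s\in K_I$. The elements of $K_I$ are linearly independent, so for some $P$ there is a $P$-eigenvector restricting to $s$. For each $I'\neq I$, choose a $P$-eigenvector that is nonzero on $V(I')$. It restricts to a multiple of some $s_{I'}\in K_{I'}$.

Let $\sigma$ have components $s$ and the $s_{I'}$. Then $u_{\sigma k,k}\notin P$ for all $k$. By (4.3), the ratio $q_{\sigma k,\sigma l}/q_{kl}$ is constant as $l$ ranges over any one part of the partition. Exchanging $k$ and $l$ inverts the ratio, so the same holds for $k$. Thus $\sigma\in K$. ∎

In Proposition 3, the Fourier vectors are joint eigenvectors of the $p_g$, so they are homogeneous. By Proposition 2, their degrees satisfy the relations of $G_K$. This proves Theorem B(2).

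The relations of $G_K$ make $c$ homogeneous, so $G_K$ grades $A$. The rest of Theorem B(1) is the case $M=\varnothing$ of the next lemma.

**Lemma 4.** *For a pattern $(K,M)$, the elements $g_v\in G_{K,M}$ are distinct, apart from the imposed equalities $g_i=g_k$.*

*Proof.* For blocks $I,I'$ define
$$\psi_{II'}(\sigma)=q_{kl}/q_{\sigma k,\sigma l}\qquad(k\in I,\ l\in I').$$
This is well defined by admissibility and, for arcs, because $\chi_e(\sigma l)=\chi_e(l)$. It is a character of $K$, and $\psi_{II}=\psi_{II'}\psi_{I'I}=1$.

Hence there is a central extension of the free abelian group on the blocks by $\widehat K$, with lifts $h_I$ satisfying $h_{I'}h_I=\psi_{II'}h_Ih_{I'}$. Give a Fourier vector in $V(I)$ with $K$-character $\theta$ the degree $\theta h_I$.

Identify $\Bbbk\widehat K$ with the functions on $K$, and let $\epsilon_\sigma$ be the indicator of $\sigma$. These are central idempotents with sum $1$. The nonzero entries of $X\epsilon_\sigma$ are $h_I\epsilon_\sigma$, in the positions $(\sigma k,k)$ with $k\in I$. For $k\in I$ and $l\in I'$,
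$$(q_{\sigma k,\sigma l}\,h_{I'}h_I-q_{kl}\,h_Ih_{I'})\,\epsilon_\sigma=0.$$
So all $\Omega_{ik,jl}$ vanish, and $c$ is homogeneous. Thus $g_v\mapsto\theta h_I$ defines a homomorphism on $G_{K,M}$. It separates the generators as claimed. ∎

**Proof of Theorem B(3).** Consider a faithful $G$-grading in which a Fourier basis is homogeneous. On each $V(I)$ we have $X=\sum_{s\in K_I}s\otimes y_s$, where we regard the $K_I$ as disjoint sets. The equations $\Omega=0$ read
$$q_{sk,tl}\,y_ty_s=q_{kl}\,y_sy_t\qquad(s\in K_I,\ t\in K_{I'},\ k\in I,\ l\in I').\tag{4.4}$$
So either $y_sy_t=y_ty_s=0$, or $\lambda(s,t)=q_{sk,tl}/q_{kl}$ is independent of $k$ and $l$. In the latter case $\lambda(s,t)^m=q_{s^mk,t^ml}/q_{kl}$, so $\lambda(s,t)$ is a root of unity. If the $q_{ij}$ generate a torsion-free group, all the $y_s$ therefore commute, and $G$ is abelian.

In general, fix a prime $P$ and localize $\Bbbk G/P$ at the nonzero $y_s$, which are regular and normal. They commute up to the scalars $\lambda(s,t)$. For $s,s'$ in the same $K_I$, the ratio
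$$\lambda(s,t)/\lambda(s',t)=q_{sk,tl}/q_{s'k,tl}$$
is independent of $l\in I'$, and hence of $t\in K_{I'}$. So the elements $y_sy_{s'}^{-1}$ generate a commutative algebra $Z$, normalized by each nonzero $y_t$.

The elements of $Z$ that are invertible in the localization generate an abelian group $T\supseteq\Bbbk^\times$. The group generated by $T$ and the nonzero $y_s$ has $T$ as a normal subgroup with abelian quotient. It contains each $g_v$, since $g_v\in Zy_s$ for some $s$.

Thus every $g$ in the second derived subgroup of $G$ satisfies $g-1\in P$. The primes intersect in zero, so $G$ is metabelian. ∎

## 5. Proof of Theorem C

Assume (T). Then the eigenvalue $1$ of $d_k$ is simple, so $E_{kk}$ is a polynomial in $d_k$. In particular, an automorphism commuting with $\mathcal D$ is a rescaling.

Let $C$ be a cocommutative Hopf algebra coacting on $A$, with matrix $X$ and cosupport $B$. The Cartier–Kostant–Gabriel theorem [Mon, §5.6] gives $C=U\#\Bbbk G$. Here $G$ is the group of group-likes, and $U=U(\mathfrak g)$ for the Lie algebra $\mathfrak g$ of primitives.

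The Hopf projection $C\to\Bbbk G$ sends $X$ to the matrix $\gamma=\sum p_g\otimes g$ of a grading. Its cosupport $B_0$ lies in $B$. Since $C=\bigoplus_g Ug$ as a coalgebra, the matrix $p_gX=Xp_g$ has entries in $Ug$.

Apply Proposition 3 to $\gamma$. After rescaling, we obtain an admissible $K$ such that $\xi_iB_0=V(I)^*$ whenever $i$ lies in the orbit $I$.

**Lemma 5.** *For some ordering of the orbits, $X$ is block upper triangular, with the same diagonal blocks as $\gamma$.*

*Proof.* Filter $C$ by $C_r=U_r\,\Bbbk G$, where $U_r$ is the PBW filtration and $C_{-1}=0$. Then $\operatorname{gr}C=\operatorname{Sym}(\mathfrak g)\#\Bbbk G$. Let $r$ be minimal such that all entries of $X$ lie in $C_r$, and put
$$J=\{X(f):f(C_0)=0\}.$$
The entries of $X\cdot X(f)$ are $(\mathrm{id}\otimes f)\Delta u_{ik}$. If $f(C_0)=0$, they lie in $C_{r-1}$.

Choose a row $i$ with an entry outside $C_{r-1}$. By (2.2), the assignment $x_k\mapsto u_{ik}+C_{r-1}$ defines an algebra map $\phi\colon A\to\operatorname{gr}C$. By the preceding paragraph, $\phi$ kills $JV$.

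Some $v\in V_g$ has $\phi(v)\ne0$. Then $\phi(v)\in\operatorname{Sym}(\mathfrak g)g$, so it is not nilpotent. The variables commute up to scalars, so some $\phi(x_k)$ is not nilpotent.

Let $w\in JV$. In $A$ we have $wx_k=x_k\,d_k(w)$. Hence
$$x_k^n\,d_k^m(w)=x_k^{n-m}wx_k^m\in\ker\phi\qquad(0\le m\le n).$$
Since $E_{kk}$ is a polynomial in $d_k$ of degree at most $n$, we get $\xi_k(w)\,x_k^{n+1}\in\ker\phi$. So $\xi_k(w)=0$. This proves $\xi_kJ=0$.

For the orbit $I$ of $k$, it follows that $V(I)^*J=\xi_kB_0J=\xi_kJB_0=0$. So the rows of $X$ indexed by $I$ have entries in $\Bbbk G$, and they equal the corresponding rows of $\gamma$.

In particular, the $x_l$ with $l\notin I$ span a subcomodule. Put $I$ last, and repeat the argument on the skew polynomial ring that these variables generate. ∎

Within an orbit $I$, identify $I$ with $K_I$, written additively. Then $u_{jl}=y_{j-l}$ for $j,l\in I$. Admissibility gives $q_{j+s,l+s}=q_{jl}$, because the relevant ratio is $1$ when $j=l$. We claim that
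$$y_sy_t=0\qquad\text{if }|I|\ge3\text{ and }s\ne t\text{ in }K_I.\tag{5.1}$$
Otherwise put $p=s-t$. By (4.4), the ratio $q_{j+p,l}/q_{jl}$ is independent of $l\in I$. Comparing $l=j$ with some $l\notin\{j,j+p\}$ gives $q_{j+p,l}=q_{j+p,j}\,q_{jl}$. This contradicts (T).

**Lemma 6.** *If $I$ is an orbit with $|I|\geq2$, then $u_{ik}=0$ for $i\in I$ and $k\notin I$.*

*Proof.* Fix $k\notin I$ and put $w_i=u_{ik}$. By (2.2), $y_sw_i=q_{k,i-s}\,w_iy_s$.

Let $i,j,l\in I$ with $i\ne j$, and put $l'=l+i-j$. Then $q_{ij}=q_{l'l}$, so
$$\Omega_{ik,jl}=\kappa_{ijl}\,w_iy_{j-l},\qquad\kappa_{ijl}=q_{kl'}q_{l'l}-q_{kl}.$$
By (T), $\kappa_{ijl}\ne0$. Relation (2.1) becomes
$$\kappa_{ijl}\,w_iy_{j-l}=-q_{ij}\,\kappa_{jil}\,w_jy_{i-l}.\tag{5.2}$$

Suppose $|I|\ge3$. Multiply (5.2) on the right by $y_{j-l}$ and use (5.1). This gives $w_iy_s^2=0$ for every $s$, and hence $w_i(\sum_sy_s)^2=0$. The element $\sum_sy_s$ is invertible, since it is the degree of $\sum_{l\in I}x_l$. So $w_i=0$.

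Suppose $I=\{i,j\}$. Then $q_{ij}=q_{ji}\neq1$, so $q_{ij}=-1$, and all the constants $\kappa$ equal $-q_{ki}-q_{kj}$. Thus (5.2) says that $w_iu_{jl}=w_ju_{il}$ for both $l\in I$. The block of $\gamma$ on $I$ is invertible, so $w_i=w_j=0$. ∎

**Lemma 7.** *Let $M$ be the set of pairs $(i,k)$ with $i,k$ in different orbits and $u_{ik}\ne0$. Then $(K,M)$ is a pattern, and $u_{ii}=u_{kk}$ for $(i,k)\in M$.*

*Proof.* Let $e=(i,k)\in M$. By Lemma 6, $i$ is a fixed point. So $u_{ii}=g$ is group-like, $\xi_ip_g=\xi_i$, and row $i$ has entries in $Ug=gU$. Write $u_{il}=gz_l$ with $z_l\in U$. Relation (2.2) gives
$$z_lg=q_{il}\,gz_l,\qquad q_{il}\,z_lz_k=q_{ik}q_{kl}\,z_kz_l.$$
Since $\operatorname{gr}U$ is a commutative domain, (T) forces $z_l=0$ for $l\notin\{i,k\}$.

Thus $\xi_iB=\operatorname{span}(\xi_i,\xi_k)$, and this space contains $\xi_kB$. Triangularity gives $u_{ki}=0$, so row $k$ has only its diagonal entry. Hence $k$ is a fixed point, and no pair in $M$ starts at $k$. Since $\xi_k\in\xi_iB$, we have $\xi_kp_g=\xi_k$. Therefore $u_{kk}=g$.

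Suppose also $(j,k)\in M$ with $j\ne i$. Then $u_{jj}=g$ and $u_{ij}=0$. By (2.3),
$$0=\Omega_{ik,jj}=(q_{ij}-q_{ik}q_{kj})\,g^2z_k,$$
contradicting (T). So $M$ is a matching of fixed points.

Finally, let $j,l$ lie in a block other than $\{i,k\}$, with $u_{jl}\ne0$. By (2.3), $\Omega_{ii,jl}=\Omega_{kk,jl}=0$. That is,
$$q_{ij}\,u_{jl}g=q_{il}\,gu_{jl},\qquad q_{kj}\,u_{jl}g=q_{kl}\,gu_{jl}.$$
Hence $\chi_e(j)=\chi_e(l)$. This applies to the endpoints of any other arc. It also applies to any two indices in an orbit, since all entries of the corresponding block of $\gamma$ are nonzero. On $e$ itself, $\chi_e(i)=q_{ik}=\chi_e(k)$. ∎

For a pattern $(K,M)$, let $B_{K,M}$ be the block diagonal algebra with component $\operatorname{span}(E_{ii}+E_{kk},E_{ik})$ on an arc $(i,k)$, and component $\operatorname{span}K_I$ on any other block $I$. It has dimension $n$. It is maximal commutative, because $V$ is a cyclic module over it.

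Lemmas 5–7 show that every cocommutative coaction has cosupport inside some $B_{K,M}$, after rescaling. By Lemma 1, the next lemma completes the proof of Theorem C.

**Lemma 8.** *Formula (1.1) defines a coaction with cosupport $B_{K,M}$, and $\mathcal H(B_{K,M})=C_{K,M}$.*

*Proof.* Any comodule matrix in $B_{K,M}\otimes H$ has the form (1.1), with group-likes $g_v$ and primitives $z_e=g_i^{-1}u_{ik}$. For $e=(i,k)\in M$ and all $j,l$, the definition of $\Omega$ gives
$$\Omega_{ik,jl}=\Omega_{ii,jl}\,z_e+q_{kl}\,g_i\bigl(\chi_e(l)\,u_{jl}z_e-z_eu_{jl}\bigr).\tag{5.3}$$

In $C_{K,M}$ the bracket vanishes. The expressions $\Omega$ involving only entries from $\Bbbk G_{K,M}$ vanish by the relations of $G_K$. By (5.3) and the symmetry of $\Omega$, all the others vanish too. So (1.1) is a coaction. By Lemma 4, its matrix entries span an $n$-dimensional space, so its cosupport is all of $B_{K,M}$.

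Now work in $\mathcal H(B_{K,M})$, which is generated by the $g_v^{\pm1}$ and the $z_e$. Project onto the group algebra of its group-likes. Proposition 2 then shows that the $g_v$ satisfy the relations of $G_{K,M}$.

For $j,l$ in a block other than that of $e$, equations (2.3) and (5.3) give $z_eu_{jl}=\chi_e(l)u_{jl}z_e$. Equation (2.2) gives $z_eg_i=\chi_e(i)g_iz_e$. It follows that $z_eg_v=\chi_e(g_v)g_vz_e$ for every $v$. Taking $(j,l)$ to be another arc shows that the $z_e$ commute.

These are the defining relations of $C_{K,M}$. So the canonical map $\mathcal H(B_{K,M})\to C_{K,M}$ has an inverse. ∎

## 6. Proof of Theorem A for $q\neq1$

For distinct $i,j,k$ we have $q_{ij}q_{jk}q_{ki}=q^{\pm1}\ne1$. So (T) holds, and it remains to list the patterns.

**The case $q\ne\pm1$.** An element $\sigma$ of an admissible group satisfies $q_{\sigma i,\sigma j}=q_{ij}$ on each orbit. Since $q\neq q^{-1}$, it preserves the order of that orbit. Hence $K=1$.

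Away from the endpoints of $e$, the function $\chi_e$ equals $q^{\pm2}\neq1$ between them and $1$ elsewhere. So $(1,M)$ is a pattern exactly when $M$ is noncrossing. The group $G_{1,M}$ is free abelian on the blocks. This proves (1).

**The case $q=-1$.** Every abelian $K\le S_n$ is admissible. Also $\chi_e$ equals $-1$ on $e$ and $1$ elsewhere, so every matching of fixed points gives a pattern.

For Fourier vectors in different orbits, $c(v\otimes w)=-w\otimes v$. Thus $C_{K,M}$ is the tensor product of the Hopf algebras attached to its blocks. These are as follows.

- A single point gives $\Bbbk\mathbb Z$.
- An arc gives $\Bbbk\langle g^{\pm1},z\rangle/(zg+gz)$.
- For an orbit $\{i,j\}$, put $v=x_i+x_j$ and $w=x_i-x_j$. Then $c$ exchanges $v\otimes v$ with $w\otimes w$, and fixes $v\otimes w$ and $w\otimes v$. The group is $\Gamma$.
- For an orbit $I$ with $|I|\ge3$, put $L=K_I$. The generators are $g_\theta=\sum_s\theta(s)y_s$ for $\theta\in\widehat L$. By (5.1), $g_\theta g_{\theta'}=g_{\mathbf 1}g_{\theta\theta'}$, where $\mathbf 1$ is the trivial character. So the group is abelian, and $(m,\theta)\mapsto g_{\mathbf 1}^{m-1}g_\theta$ is a surjective homomorphism from $\mathbb Z\times\widehat L$. The proof of Lemma 4, applied to this single block, supplies its inverse.

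This proves (2). ∎

## 7. Proof of Theorem A for $q=1$

Here $c$ is the flip. Let $B\subseteq\operatorname{End}V$ be a commutative unital subalgebra with radical $J$. Let $p_1,\dots,p_r$ be its primitive idempotents and $\eta_1,\dots,\eta_r$ the corresponding characters. Inside $\operatorname{End}(V\otimes V)$ define
$$W=\{\omega\in B\otimes B:\ c\,\omega=-\omega,\ \ \omega\, c=\omega\}.$$

**Lemma 9.** *$W$ is an ideal of $B\otimes B$ contained in $J\otimes J$.*

*Proof.* Let $\omega\in W$ and $b\in B$. The element $\delta=b\otimes1-1\otimes b$ anticommutes with $c$ and commutes with $\omega$. Hence $c\delta\omega=-\delta c\omega=\delta\omega$, while also $c\delta\omega=c\omega\delta=-\delta\omega$. So $\delta\omega=0$, and
$$(b\otimes1)\omega=(1\otimes b)\omega=\tfrac12(b\otimes1+1\otimes b)\,\omega\in W.$$
Thus $W$ is an ideal.

Since $c\omega c=-\omega$, we may view $\omega$ as an alternating form on the $B$-module $B^*$. It satisfies $\omega(bf,f')=\omega(f,bf')$, and therefore $\omega(f,bf)=0$. So for $f\in B^*$, the element $m=(f\otimes\mathrm{id})\omega$ satisfies $f(Bm)=0$.

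Suppose $\eta_a(m)\ne0$. Then $Bp_a\subseteq Bm$, so $p_af=0$. This gives the contradiction
$$\eta_a(m)=\omega(f,p_a\eta_a)=\omega(p_af,\eta_a)=0.$$
Hence $m\in J$ for every $f$. By antisymmetry, $\omega\in J\otimes J$. ∎

Choose a basis $(b_\alpha)$ of $J$. Define $\mathfrak l_B$ to be the Lie algebra with generators $z_\alpha$ and relations
$$\sum_{\alpha,\beta}\lambda(b_\alpha\otimes b_\beta)\,[z_\alpha,z_\beta]=0\qquad\text{for all }\lambda\in(J\otimes J)^*\text{ with }\lambda(W)=0.\tag{7.1}$$

**Proposition 10.** *We have $\mathcal H(B)=\Bbbk\mathbb Z^r\otimes U(\mathfrak l_B)$. If $g_1,\dots,g_r$ is the standard basis of $\mathbb Z^r$, the coaction is*
$$X=\gamma\exp N,\qquad\gamma=\sum_ap_a\otimes g_a,\qquad N=\sum_\alpha b_\alpha\otimes z_\alpha.\tag{7.2}$$
*Its cosupport is $B$.*

*Proof.* Let $X\in B\otimes H$ be a comodule matrix, and put $\Xi=X_1X_2-X_2X_1$. Then $c\,\Xi\,c=-\Xi$ and $(1+c)\Xi=(1+c)X_1X_2(1-c)$. So $X$ defines a coaction on $A_1(n)$ if and only if
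$$X_1X_2-X_2X_1\in W\otimes H.\tag{7.3}$$

Suppose (7.3) holds. The elements $g_a=(\eta_a\otimes\mathrm{id})X$ are group-like. Apply $\eta_a$ to the first factor of (7.3). Since $W\subseteq J\otimes J$, this shows that $g_a$ commutes with all entries of $X$. In particular, the $g_a$ commute with each other.

Define $\gamma$ as in (7.2). Then $Z=\gamma^{-1}X$ lies in $1+J\otimes H$, so $N=\log Z\in J\otimes H$ is defined.

Because $B$ is commutative, the subalgebras $B\otimes H\otimes1$ and $B\otimes1\otimes H$ commute. Therefore $(\mathrm{id}\otimes\Delta)Z$ is the product of the two commuting copies of $Z$ in these subalgebras. Taking logarithms shows that $N=\sum b_\alpha\otimes z_\alpha$ with each $z_\alpha$ primitive.

Conversely, take commuting group-likes $g_a$ and primitives $z_\alpha$ that commute with them. Then (7.2) is a comodule matrix, by the same computation.

For such a matrix, (7.3) says that $X_1$ and $X_2$ commute in the algebra $((B\otimes B)/W)\otimes H$. The $g_a$ commute with all entries, and $N$ and $\exp N$ are polynomials in each other. So this holds if and only if $N_1$ and $N_2$ commute in that algebra. Since
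$$[N_1,N_2]=\sum_{\alpha,\beta}b_\alpha\otimes b_\beta\otimes[z_\alpha,z_\beta],$$
that condition is exactly (7.1). This proves the universal property.

Finally, the relations (7.1) are quadratic, so the $z_\alpha$ are linearly independent in $\mathfrak l_B$. Let $B'\subseteq B$ be the cosupport. Setting all $z_\alpha=0$ shows that each $p_a$ lies in $B'$. Then $N=\log(\gamma^{-1}X)$ lies in $B'\otimes\mathcal H(B)$, so $J\subseteq B'$. Hence $B'=B$. ∎

Apply Lemma 1 to the set of all maximal commutative subalgebras of $\operatorname{End}V$. This gives Theorem A(3). ∎

## 8. Three variables

For $n=3$ and $q\ne\pm1$, the matchings are the empty one and the six single arcs. They give the Hopf algebras $\Bbbk\mathbb Z^3$, $\mathcal B_{q^{\pm1}}$ and $\mathcal C_{q^{\pm1}}$ of [BR1]. The two cases excluded there are as follows.

For $q=-1$, the maximal cocommutative quotients are
$$\Bbbk\mathbb Z^3,\qquad\Bbbk[\mathbb Z\times\mathbb Z/3],\qquad\Bbbk[\Gamma\times\mathbb Z],\qquad\Bbbk\langle g^{\pm1},z\rangle/(zg+gz)\otimes\Bbbk\mathbb Z.$$

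For $q=1$, a nonlocal maximal commutative subalgebra of $M_3(\Bbbk)$ is $\Bbbk^3$ or $\Bbbk\times\Bbbk[t]/(t^2)$. In a local one, either $J$ contains a regular nilpotent, or its nonzero elements have rank one and so share an image or a kernel. Up to conjugacy, $J$ then has one of the bases
$$(b,b')=(E_{12}+E_{23},E_{13}),\qquad(E_{12},E_{13}),\qquad(E_{13},E_{23}).$$

The space $W$ is zero or spanned by $\omega=b\otimes b'-b'\otimes b$. In the first two cases $\omega(x_2\otimes x_3)=x_1\otimes x_1$, so $W=0$ and $\mathfrak l_B$ is abelian. In the third case $\omega\in W$, so $\mathfrak l_B$ is free. The maximal cocommutative quotients are therefore
$$\Bbbk\mathbb Z^3,\qquad\Bbbk\mathbb Z^2\otimes\Bbbk[z],\qquad\Bbbk\mathbb Z\otimes\Bbbk[z,w]\ \text{ (in two ways)},\qquad\Bbbk\mathbb Z\otimes\Bbbk\langle z,w\rangle,$$
with $z,w$ primitive. The coaction of a free Lie algebra found in [BR1, §8] is a quotient of the last one.
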